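\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Freeness of tame surfaces via a pencil of planes]
{Freeness of tame surfaces in $\PP^3$ via a pencil of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of A. Dimca's theorem that a tame surface in $\PP^3$ is free exactly when its singular subscheme has maximal degree. The homological part of the known proofs is replaced by Cramer's rule, applied on the planes through one line. The same argument shows that freeness is detected by the dimension of the Milnor algebra in any single degree past an explicit bound.
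\end{abstract}

\maketitle

\section{Introduction}

Let $f\in S=\C[x_0,\dots,x_n]$ be a squarefree form of degree $d$, such that the hypersurface $D:f=0$ in $\PP^n$ is not a cone. The entries of the gradient $\nabla f$ generate the Jacobian ideal $J_f$, which defines the singular subscheme $\Sigma$ and the Milnor algebra $M(f)=S/J_f$. The Jacobian syzygies form a graded module of rank $n$,
$$AR(f)=\{\rho\in S^{n+1} \ : \ \rho\cdot\nabla f=0\},$$
where the degree of a homogeneous syzygy is the degree of its entries. One calls $D$ {\it free} when this module is free, a notion going back to K. Saito \cite{KS}. The degrees of a homogeneous basis are then the {\it exponents} of $D$. Let $\rho_1$ be a nonzero homogeneous syzygy of the least possible degree $e_1$. For plane curves, freeness has the following numerical description, due to A. A. du Plessis and C.T.C. Wall \cite{dPW}.

\begin{thm}
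\label{thmCurves}
If $n=2$ and $2e_1\leq d-1$, then $\deg\Sigma\leq (d-1)^2-e_1(d-1-e_1)$, and the curves reaching this bound are precisely the free ones.
\end{thm}

This note concerns the analogue for surfaces found by A. Dimca \cite{D}, so from here on $n=3$ and $S=\C[x,y,z,w]$. Pick a second homogeneous syzygy $\rho_2\notin S\rho_1$ of the least possible degree $e_2$, and put
$$e_3=d-1-e_1-e_2,\qquad s_1=e_1+e_2+e_3,\qquad s_2=e_1e_2+e_1e_3+e_2e_3.$$
With the convention $\binom{m}{3}=0$ for $m<3$, put also $k_0=d-1+e_3$ and
$$\Phi(k)=\binom{k+3}{3}-4\binom{k-d+4}{3}+\sum_{j=1}^3\binom{k-d-e_j+4}{3}.$$
The summand with $j=3$ vanishes for $k<k_0$. We prove the two statements below. Tameness is recalled in Definition \ref{defTame}.

\begin{thm}
\label{thmA}
Suppose that the surface $D$ is tame with respect to $\rho_1,\rho_2$.
\begin{enumerate}
\item For $k<k_0$ we have $\dim M(f)_k=\Phi(k)$.
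\item If $D$ is free, its exponents are $e_1,e_2,e_3$, and $\dim M(f)_k=\Phi(k)$ for all $k$.
\item If $D$ is not free, then $\dim M(f)_k\leq\Phi(k)-(k-k_0+1)$ for all $k\geq k_0$.
\end{enumerate}
Thus for each $k\geq k_0$ we have $\dim M(f)_k\leq \Phi(k)$, with equality if and only if $D$ is free.
\end{thm}

\begin{thm}[Dimca]
\label{thmB}
Suppose that the surface $D$ is tame with respect to $\rho_1,\rho_2$ and that $\dim\Sigma=1$. Then
$$\deg\Sigma\leq s_1^2-s_2,$$
with equality if and only if $D$ is free.
\end{thm}

These statements contain both main results of \cite{D}, namely Theorems 1.2 and 1.3 there. The hypothesis $e_3\geq e_2$ of \cite{D} is not needed, as was already observed in \cite{DS}. The term $k-k_0+1$ in Theorem \ref{thmA} (3) sharpens the estimate in \cite{D}, and because of it Theorem \ref{thmB} follows by comparing leading coefficients.

The difficulty in Theorem \ref{thmB} is to deduce freeness from the equality. In \cite{D} one attaches to $AR(f)$ a Bourbaki ideal $B$, by means of Koszul complexes. A purity theorem for reflexive modules shows that $B$ defines the empty scheme, and then a vanishing in sheaf cohomology splits the sheaf of syzygies. Dimca and Sticlaru \cite[Theorems 4.1 and 4.3]{DS} extend the result to $\PP^n$, which we do not do here. They use Saito's criterion, sheaf cohomology and a lemma of Herzog, Kumashiro and Stamate \cite[Lemma 2.2]{HKS}. That lemma gives the shortest earlier route known to us: if $B$ has codimension at least $3$, then it has grade at least $3$, so $\Ext^1_S(B,S)=0$, so $B$ is a direct summand of a reflexive module, and hence it is principal.

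We keep from \cite{D} the ideal $B$ and the dimension count, and replace the rest by one observation. There is a line in $\PP^3$ along which $\rho_1$ and $\rho_2$ stay independent, and the equation of any plane through this line can be cancelled from the elements of $B$. Since binary forms split into linear factors, $B$ either contains $1$ or contains no nonzero form in the two equations of the line. No use is made of grade, reflexivity, $\Ext$, sheaves, Saito's criterion, or the scheme defined by $B$. The proofs below do not rely on any result from the papers cited.

\section{Tame surfaces and primitive vectors}

We identify a wedge product of vectors with the list of maximal minors of the matrix having these vectors as rows. Over a domain, it vanishes exactly when the vectors are linearly dependent. The following is \cite[Definition 2.3]{D}, written without differential forms.

\begin{definition}
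\label{defTame}
We say that $D$ is {\it tame} with respect to $\rho_1,\rho_2$ when every $\rho\in AR(f)$ with $\rho_1\wedge\rho_2\wedge\rho=0$ lies in $S\rho_1+S\rho_2$.
\end{definition}

Call a nonzero vector of polynomials {\it primitive} if its entries have no common irreducible factor. For instance, $\nabla f$ is primitive because $f$ is squarefree, and $\rho_1$ is primitive because its degree is minimal.

\begin{lem}
\label{lemCramer}
Let $R$ be a polynomial ring over $\C$, with field of fractions $K$.

\noindent (i) If $u\in R^m$ is primitive, $c\in K$ and $cu\in R^m$, then $c\in R$.

\noindent (ii) If $\alpha,\beta,\gamma\in R^4$, the vector $\alpha\wedge\beta$ is primitive and $\alpha\wedge\beta\wedge\gamma=0$, then $\gamma\in R\alpha+R\beta$.
\end{lem}

\begin{proof}
(i) The denominator of $c$, written in lowest terms, divides all the entries of $u$.

(ii) Write $\gamma=a\alpha+b\beta$ with $a,b\in K$. Then $a(\alpha\wedge\beta)=\gamma\wedge\beta$ and $b(\alpha\wedge\beta)=\alpha\wedge\gamma$, so $a,b\in R$ by (i).
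\end{proof}

\begin{lem}
\label{lemPrim}
If $D$ is tame with respect to $\rho_1,\rho_2$, then $\rho_1\wedge\rho_2$ is primitive.
\end{lem}

\begin{proof}
As $\rho_1$ is primitive and $\rho_2\notin S\rho_1$, Lemma \ref{lemCramer} (i) shows that $\rho_1,\rho_2$ are linearly independent. Suppose that an irreducible polynomial $p$ divides $\rho_1\wedge\rho_2$. Then they become dependent over the domain $S/(p)$. So $a\rho_1+b\rho_2=p\rho$ for some $\rho\in S^4$ and some $a,b\in S$ not both divisible by $p$. This $\rho$ is a syzygy with $\rho_1\wedge\rho_2\wedge\rho=0$, and tameness gives $\rho=a'\rho_1+b'\rho_2$ with $a',b'\in S$. Hence $a=pa'$ and $b=pb'$, a contradiction.
\end{proof}

For $R=S$, Lemma \ref{lemCramer} (ii) amounts to the test for tameness in \cite[Lemma 2.4]{D}. Its converse, Lemma \ref{lemPrim}, is also known: in \cite[Theorem 3.3]{DS} it is derived from \cite{HKS}. Our point is to apply Lemma \ref{lemCramer} (ii) to the coordinate ring of a plane.

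\section{The Bourbaki ideal and a pencil of planes}

Assume from now on that $D$ is tame with respect to $\rho_1,\rho_2$. For $\rho\in AR(f)$, order and sign the four minors in $\rho_1\wedge\rho_2\wedge\rho$ so that
$$(\rho_1\wedge\rho_2\wedge\rho)\cdot\eta=\det(\rho_1,\rho_2,\rho,\eta)\quad\text{for all }\eta\in S^4.$$
If this vector is nonzero, then the linear system $\rho_1\cdot\xi=\rho_2\cdot\xi=\rho\cdot\xi=0$ has rank $3$, and both $\rho_1\wedge\rho_2\wedge\rho$ and $\nabla f$ solve it. So in all cases
\begin{equation}
\label{eqV}
\rho_1\wedge\rho_2\wedge\rho=v(\rho)\,\nabla f
\end{equation}
for a unique rational function $v(\rho)$, which is a polynomial by Lemma \ref{lemCramer} (i). The map $v:AR(f)\to S$ is $S$-linear and lowers degrees by $d-1-e_1-e_2=e_3$. By tameness its kernel is $S\rho_1\oplus S\rho_2$. Its image $B$ is a homogeneous ideal, the {\it Bourbaki ideal} of \cite[Section 3]{D}, and we have the exact sequence
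\begin{equation}
\label{eqB}
0\to S\rho_1\oplus S\rho_2\to AR(f)\xrightarrow{\ v\ }B(-e_3)\to0.
\end{equation}

\begin{prop}
\label{propKey}
If $B\neq S$, then $\dim (S/B)_q\geq q+1$ for all $q\geq0$.
\end{prop}

\begin{proof}
Let $Z\subset\PP^3$ be the set where $\rho_1\wedge\rho_2$ vanishes. By Lemma \ref{lemPrim} it contains no surface. So a general plane meets $Z$ in a finite set, and in such a plane we can choose a line $L:\ell_1=\ell_2=0$ disjoint from $Z$.

Let $\ell$ be any nonzero linear combination of $\ell_1$ and $\ell_2$. We claim that, for $h\in S$,
\begin{equation}
\label{eqCancel}
\ell h\in B\ \Longrightarrow\ h\in B.
\end{equation}
Every curve in the plane $\ell=0$ meets $L$, so no such curve lies in $Z$. Hence $\rho_1\wedge\rho_2$ remains primitive over the polynomial ring $R=S/(\ell)$. Now let $\ell h=v(\rho)$. By \eqref{eqV}, the vector $\rho_1\wedge\rho_2\wedge\rho$ vanishes modulo $\ell$, and Lemma \ref{lemCramer} (ii), applied over $R$, gives
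$$\rho=a\rho_1+b\rho_2+\ell\rho'\qquad\text{with } a,b\in S,\ \rho'\in S^4.$$
Since $\ell\rho'$ is a syzygy, so is $\rho'$. Applying $v$ we find $\ell h=\ell\, v(\rho')$, and therefore $h=v(\rho')\in B$, as claimed.

A nonzero form in $\C[\ell_1,\ell_2]_q$ is a constant times a product of $q$ such linear forms $\ell$. If it belonged to $B$, cancelling these factors one at a time would give $1\in B$. So the space $\C[\ell_1,\ell_2]_q$, of dimension $q+1$, injects into $(S/B)_q$.
\end{proof}

\begin{rk}
The cancellation \eqref{eqCancel} has a classical model in the proofs of the theorems of B\'ezout and Max Noether. There one shows that the equation of a line missing the intersection of two plane curves $F=0$ and $G=0$ is a nonzerodivisor modulo $(F,G)$, see \cite[Section 5.3]{F}.
\end{rk}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

We first count dimensions, as in \cite[Section 4]{D}. Since $(J_f)_k$ is the quotient of $S^4_{k-d+1}$ by $AR(f)_{k-d+1}$, we have
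$$\dim M(f)_k=\dim S_k-4\dim S_{k-d+1}+\dim AR(f)_{k-d+1}.$$
Computing the last term from \eqref{eqB}, we obtain for every integer $k$
\begin{equation}
\label{eqCount}
\dim M(f)_k+\dim (S/B)_{k-k_0}=\Phi(k).
\end{equation}
Let $P(u)=(u^3-u)/6$ and $u=k-d+3$. For large $k$,
$$\Phi(k)=P(u+s_1)+P(u-e_1)+P(u-e_2)+P(u-e_3)-4P(u).$$
The cubic terms cancel, and so do the quadratic ones, because $s_1=e_1+e_2+e_3$. The coefficient of $u$ is $\frac12(s_1^2+e_1^2+e_2^2+e_3^2)=s_1^2-s_2$. Thus
\begin{equation}
\label{eqLinear}
\Phi(k)=(s_1^2-s_2)k+\text{constant}\qquad\text{for large }k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Claim (1) is \eqref{eqCount} for $k<k_0$. For the other two, we check that $D$ is free if and only if $B=S$.

If $B=S$, take a syzygy $\rho_3$ of degree $e_3$ with $v(\rho_3)=1$. By \eqref{eqB}, the syzygies $\rho_1,\rho_2,\rho_3$ form a basis of $AR(f)$, so $D$ is free with exponents $e_1,e_2,e_3$.

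Conversely, let $D$ be free. Having been chosen successively of least degree, $\rho_1$ and $\rho_2$ begin a minimal system of homogeneous generators of $AR(f)$. In a graded free module of rank $3$ such a system is a basis $\rho_1,\rho_2,\rho_3$. Hence $B$ is generated by the nonzero form $v(\rho_3)$. If this form had positive degree, $\dim(S/B)_q$ would grow quadratically in $q$, contradicting \eqref{eqCount} and \eqref{eqLinear}. So $B=S$.

Now (2) follows from \eqref{eqCount}, and (3) follows from \eqref{eqCount} and Proposition \ref{propKey}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By the definition of the degree, for large $k$ we have $\dim M(f)_k=(\deg\Sigma)k+\text{constant}$. Compare this with \eqref{eqLinear}. If $D$ is free, Theorem \ref{thmA} (2) gives $\deg\Sigma=s_1^2-s_2$. Otherwise Theorem \ref{thmA} (3) gives $\deg\Sigma\leq s_1^2-s_2-1$.
\end{proof}

\begin{ex}
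The line $L$ exists only because $D$ is tame. For the surface $(x^2+y^2+zw)^4+y^4z^4=0$ of \cite[Examples 2.7 (ii) and 4.1]{D}, one may take
$$\rho_1=(-z,0,0,2x),\qquad \rho_2=(0,-yz,z^2,2y^2-zw).$$
All six entries of $\rho_1\wedge\rho_2$ are divisible by $z$, so $Z$ contains a plane and meets every line. The bound itself fails here: according to \cite{D}, one has $\deg\Sigma=36$, whereas $s_1^2-s_2=35$.
\end{ex}

\end{document}
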